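# Asymptotically flat spinning Rarita–Schwinger stars

Claude

*Autonomous unpublished manuscript*

## Abstract

Massive fields of spin 0, 1/2 and 1 form regular, asymptotically flat, spinning stars when coupled to gravity. Herdeiro, Perapechka, Radu and Shnir [1] compared these solutions numerically. They conjectured that a single spin-3/2 field also forms stars, with angular momentum and Noether charge related by $J=mQ$. We prove this for the massive Rarita–Schwinger field, minimally coupled to gravity in first-order (Einstein–Cartan) form. Smooth, stationary, axisymmetric solutions of the full nonlinear equations exist for every half-integer $m$ and every frequency slightly below the field mass. They obey $J=mQ$ exactly and have positive binding energy. We also show that a single spin-3/2 field need not give its star angular momentum: there is a further family with triangular symmetry and $J=0$.

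## 1. Introduction

Vacuum general relativity has no regular, stationary, asymptotically flat solitons, but a massive oscillating field can be held together by its own gravity. Scalar [2], Dirac [3] and Proca [4] stars arise in this way. Existence proofs for spherical scalar stars were given in [5]. Spherical Dirac stars were obtained in [6] by perturbing the Schrödinger–Newton ground state. Spinning bosonic stars were computed in [4,7], and spinning Dirac stars in [1].

The comparison in [1] found the same behaviour for all three spins, including the relation $J=mQ$, with $m$ the azimuthal index. Its authors conjectured that this extends to higher spin, given a consistent minimally coupled model, and singled out the Rarita–Schwinger field [8]. Solitons of spin 2 have been studied in the non-relativistic approximation [9,10]. There the field obeys a multicomponent Schrödinger–Poisson system with polarised ground states. We know of no earlier construction of spin-3/2 stars, numerical or rigorous.

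Spin 3/2 brings a new obstacle. The field obeys constraints which make its interactions delicate [11]. In the stationary problem, the inverse of the Dirac operator gains one derivative, whereas the inverse of the massive Rarita–Schwinger operator *loses* one. An iteration in the usual Sobolev spaces therefore does not close, however weak the field.

We remove this obstacle for the first-order minimal coupling, which is the one used in supergravity [12]. The field and its exterior derivative are measured in the same norm, and the exact part of the torsion is absorbed into the tetrad. The equations then become a regular perturbation of the Schrödinger–Newton system. This gives stars for all half-integers $m$, with no non-degeneracy assumption on the Newtonian vortices. It also gives stars with $J=0$ made of one fermionic field. Stars with discrete symmetry have been found numerically for scalar fields [13].

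Section 2 defines the model and Section 3 the symmetry classes. Section 4 derives the relations between the global charges. The existence theorem is stated and proved in Section 5, and Section 6 discusses what remains open.

## 2. The model

The fields are a tetrad $e^a$, an independent Lorentz connection $\omega^{ab}$, and a Dirac-spinor-valued 1-form $\psi$. As in [1,3], spinor components are ordinary complex numbers. We take

$$\eta_{ab}={\rm diag}(-1,1,1,1),\quad \epsilon_{0123}=1,\quad \{\gamma^a,\gamma^b\}=2\eta^{ab},\quad \beta=i\gamma^0,\quad \bar\psi=\psi^\dagger\beta ,$$

with $\beta$ and $\gamma^i$ Hermitian. Wedge signs are omitted. Define

$$\Sigma_{ab}=\tfrac12\epsilon_{abcd}e^ce^d,\quad \Sigma_{abc}=\epsilon_{abcd}e^d,\quad \Gamma=\Gamma_de^d=\tfrac16\gamma^{abc}\Sigma_{abc},\quad B=\tfrac12\gamma^{ab}\Sigma_{ab}.$$

The action is $(16\pi G)^{-1}\int L$, with

$$L=\Sigma_{ab}R^{ab}-{\rm Re}(\bar\psi\,\Gamma D\psi)+\mu\,\bar\psi B\psi ,\qquad D\psi=d\psi+\tfrac14\omega^{ab}\gamma_{ab}\psi . \tag{1}$$

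In components, $L$ is the volume form times $R-{\rm Re}(\bar\psi_\alpha\gamma^{\alpha\nu\rho}D_\nu\psi_\rho)+\mu\bar\psi_\alpha\gamma^{\alpha\rho}\psi_\rho$. By rescaling we set $G=\mu=1$.

The matrices $\beta\gamma^a$ and $\beta\gamma^{ab}$ are anti-Hermitian, and $\beta\gamma^{abc}$ is Hermitian. Moreover, $\Gamma_d\gamma_{ab}$ equals $-\epsilon_{abcd}\gamma^c$ plus terms of rank three. Hence ${\rm Re}(\bar\psi\Gamma_d\gamma_{ab}\psi)=-\epsilon_{abcd}\bar\psi\gamma^c\psi$, and

$$\delta L=\delta e^c\,\mathcal E_c-2{\rm Re}(\delta\bar\psi\,\mathcal F)-\epsilon_{abcd}\big(T^c-\tfrac14\bar\psi\gamma^c\psi\big)e^d\,\delta\omega^{ab}+d\theta ,$$

$$\theta(\delta)=\Sigma_{ab}\,\delta\omega^{ab}-{\rm Re}(\bar\psi\,\Gamma\,\delta\psi). \tag{2}$$

The field equations are

$$T^a\equiv de^a+\omega^a{}_be^b=\tfrac14\bar\psi\gamma^a\psi, \tag{3}$$

$$\mathcal E_c\equiv\Sigma_{abc}\big(R^{ab}+\tfrac12\bar\psi\gamma^{ab}\psi\big)+{\rm Re}(\bar\psi\,\Gamma_cD\psi)=0, \tag{4}$$

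$$\mathcal F\equiv\Gamma D\psi-\tfrac12\Gamma_aT^a\psi-B\psi=0 . \tag{5}$$

Equation (3) determines $\omega$ as the Levi-Civita connection plus a term $\kappa$ bilinear in $\psi$. Eliminating $\omega$ gives general relativity with a Rarita–Schwinger field and the contact term $-\Sigma_{ab}\kappa^a{}_c\kappa^{cb}$. This term has gravitational strength and contains no new parameter.

Phase invariance gives the conserved Noether charge

$$Q=\frac1{16\pi}\int_{t=0} i\,\bar\psi\,\Gamma\psi . \tag{6}$$

## 3. The ansatz

Spacetime is $\mathbb R^4$, with coordinates $x^a=(t,\mathbf x)$. The tetrad and connection are independent of $t$, while $\psi\propto e^{-iwt}$ with $0<w<1$.

The polarisations of a spin-3/2 particle at rest form the four-dimensional complex space

$$\mathbb V=\{u_a:\ u_0=0,\ \beta u_i=u_i,\ \gamma^iu_i=0\},\qquad |u|^2=u_i^\dagger u_i .$$

Let $\xi_\sigma$, $\sigma=\pm\frac12,\pm\frac32$, be its standard basis.

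The group $SU(2)$ acts on the fields by rotating the point together with all form, frame and spinor indices. We write $J_3$ for the generator about the third axis. Parity $\mathcal P$ reverses $\mathbf x$ and all spatial indices, and multiplies spinors by $\beta$. These are symmetries of the action. We consider two kinds of configurations.

**Class $m$**, for $m=\frac12,\frac32,\frac52,\dots$. The tetrad is invariant under $\mathcal P$ and under rotations about the third axis, and

$$J_3\psi=m\psi,\qquad \mathcal P\psi=-(-1)^l\psi,\qquad l=\max(m-\tfrac32,0).$$

In a frame adapted to the axis this gives $\psi\propto e^{i(m\varphi-wt)}$. Negative $m$ follows by turning the star upside down.

**Class $\triangle$.** Consider the group generated by $\mathcal P$, the rotation by $2\pi/3$ about the third axis, and the rotation by $\pi$ about the first. Each element multiplies the constant field

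$$\xi_\triangle=(\xi_{3/2}+\xi_{-3/2})/\sqrt2$$

by a phase. We require the tetrad to be invariant and $\psi$ to transform with the same phases.

By a *star* we mean a smooth solution of (3)–(5) with the time dependence above, such that $\psi\not\equiv0$ decays exponentially with its first derivatives, and

$$e^0=\Big(1-\frac Mr\Big)dt+O_2(r^{-3/2}),\qquad e^i=\Big(1+\frac Mr\Big)dx^i+O_2(r^{-3/2}),$$

$$g_{ti}=-\frac{2(\mathbf J\times\mathbf x)_i}{r^3}+O_2(r^{-5/2}). \tag{7}$$

Here $O_n(r^{-s})$ means that derivatives of order $j\le n$ are $O(r^{-s-j})$. The constants $M$ and $\mathbf J$ are the ADM mass and angular momentum.

## 4. Global charges and the $J$–$Q$ relation

We use the Noether charge method [14]. The form $L$ is a polynomial in the 1-forms $\Phi=(e,\omega,\psi)$ and in $d\Phi$. With $\pi=\partial L/\partial(d\Phi)$, we have $\theta=\delta\Phi\,\pi$, and the field equations read $\partial L/\partial\Phi=-d\pi$. For a vector field $\zeta$, therefore,

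$$\iota_\zeta L=-\iota_\zeta\Phi\,d\pi+\iota_\zeta d\Phi\,\pi=\theta(\mathcal L_\zeta)-d(\iota_\zeta\Phi\,\pi).$$

A Lorentz transformation acts by $\delta_\lambda e=\lambda e$, $\delta_\lambda\omega=-D\lambda$ and $\delta_\lambda\psi=\frac14\lambda^{ab}\gamma_{ab}\psi$. Equations (2) and (3) give $\theta(\delta_\lambda)=-d(\Sigma_{ab}\lambda^{ab})$. So for $\delta=\mathcal L_\zeta+\delta_\lambda$,

$$\theta(\delta)-\iota_\zeta L=d\big[\Sigma_{ab}(\iota_\zeta\omega^{ab}-\lambda^{ab})-{\rm Re}(\bar\psi\,\Gamma\,\iota_\zeta\psi)\big]. \tag{8}$$

In class $m$, take $\zeta=\partial_\varphi$, with $\lambda$ the accompanying frame rotation. Then $\delta e=\delta\omega=0$ and $\delta\psi=im\psi$. The form $\iota_\zeta L$ vanishes on $t=0$, so the left side of (8) integrates to $-16\pi mQ$.

The condition $\delta e=0$ gives $\iota_\zeta\omega^{ab}-\lambda^{ab}=\nabla^b\zeta^a$, up to exponentially small torsion terms. The right side is thus the Komar integral, which by (7) equals $-\oint 6J\sin^2\vartheta\,d\Omega=-16\pi J$. Hence

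$$J=mQ . \tag{9}$$

In class $\triangle$, the vector $\mathbf J$ is invariant under rotations about two different axes, so $\mathbf J=0$. If $Q\neq0$, then (9) shows that such a star cannot have a definite half-integer azimuthal index about any axis.

We also need a mass formula. Put

$$L'=L-d(\Sigma_{ab}\omega^{ab}),\qquad \mathcal I=-\int_{t=0}\iota_{\partial_t}L' .$$

With $\zeta=\partial_t$ and $\lambda=0$, equation (8) gives

$$16\pi wQ+\mathcal I=-\oint(\iota_{\partial_t}\Sigma_{ab})\,\omega^{ab}.$$

At leading order, $\iota_{\partial_t}\Sigma_{ij}=\epsilon_{ijk}dx^k$ and $\omega^{ij}=\partial_j(M/r)dx^i-\partial_i(M/r)dx^j$. The right side is then $16\pi M$, and

$$M=wQ+\frac{\mathcal I}{16\pi}. \tag{10}$$

## 5. The solutions

**Theorem.** *Fix one of the classes $m=\frac12,\frac32,\frac52,\dots$ or $\triangle$. There are constants $\varepsilon_0,c>0$ such that, for every $0<\varepsilon<\varepsilon_0$, the model (1) has a star of this class with frequency $w=\sqrt{1-\varepsilon^2}$ and the following properties.*

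*(a) $J=mQ$ in class $m$, and $\mathbf J=0$ in class $\triangle$.*

*(b) As $\varepsilon\to0$, $g-\eta=O(\varepsilon^2)$ uniformly, and*

$$Q=\frac{3c}{16\pi}\,\varepsilon+o(\varepsilon),\qquad \frac MQ=1-\frac{\varepsilon^2}{6}+o(\varepsilon^2).$$

*(c) In the classes $\frac12$, $\frac32$ and $\triangle$, the constant $c$ is the same. In each of them the stars can be chosen to form a smooth curve, along which $dM=w\,dQ$.*

Part (a) follows from Section 4 once the stars exist. As in constructions of relativistic fluid and elastic bodies [15], we first solve gauge-fixed equations near the Newtonian limit and then recover the remaining ones.

### 5.1 The boundary conditions and the method

Let $y=\varepsilon\mathbf x$ and write

$$e^a=dx^a+\varepsilon^2k^a,\qquad \omega=\varepsilon^3\varpi,\qquad \psi=\varepsilon^2e^{-iwt}\phi .$$

The components of $k,\varpi,\phi$ in the basis $dx^a$ are functions of $y$. From now on $\partial_i=\partial/\partial y^i$, $\partial_0=0$, integrals are over $y$, and indices are moved with $\eta$. With $\iota_i$ denoting contraction with $\partial/\partial x^i$, define

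$$\hat d=dx^i\partial_i,\quad \hat d^*=-\iota_i\partial_i,\quad K=(1-\Delta)^{-1},\quad d_\varepsilon=\varepsilon\hat d-iw\,dt\equiv dx^ap_a .$$

Then $\hat d\hat d^*+\hat d^*\hat d=-\Delta$ and $1-p^ap_a=\varepsilon^2(1-\Delta)$. A 3-form $f$ is identified with a vector through $dx^af=f^a\,d^4x$.

**Function spaces.** The boundary conditions are encoded in the norms

$$\|f\|_{H^n_*}=\|e^{\langle y\rangle/2}f\|_{H^n},\qquad \|f\|_{W^n_\tau}^2=\sum_{j\le n}\int\langle y\rangle^{2(\tau+j)-3}|\nabla^jf|^2,$$

where $\langle y\rangle=\sqrt{1+|y|^2}$. The kernel of $K$ is $e^{-|y|}/4\pi|y|$, so $K:H^n_*\to H^{n+2}_*$ is bounded. We use the following standard facts [16].

- $\Delta:W^6_{3/4}\to W^4_{11/4}$ is an isomorphism.
- Elements of $W^n_\tau$, $n\ge2$, are $O_{n-2}(|y|^{-\tau})$.
- For $n\ge2$ and $\tau,\tau'\ge0$, multiplication is bounded from $W^n_\tau\times W^n_{\tau'}$ to $W^n_{\tau+\tau'}$. Both $W^n_\tau$ and $H^n$ act boundedly on $H^n_*$.

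For the matter field we use

$$\Lambda^q=\{q\text{-forms }\alpha:\ \alpha\in H^4_*,\ \hat d\alpha\in H^4_*\}.$$

Since $\hat d^2=0$, the operator $d_\varepsilon:\Lambda^q\to\Lambda^{q+1}$ is bounded. By the Leibniz rule, these spaces are closed under wedge products. They are also closed under wedge products with forms in $W^5_\tau$ or $H^5$.

The unknown is $z=(h,\phi)\in X=W^6_{3/4}\times\Lambda^1$, with $h_{ab}$ symmetric. Sources lie in $Y=W^4_{11/4}\times\Lambda^3$, and the pairing is

$$\langle(s,f),(h,\phi)\rangle=\int s^{ab}h_{ab}+{\rm Re}\,\bar\phi_af^a .$$

**The flat operator.** Let $(\mathcal R_\varepsilon\phi)^a=\gamma^{abc}p_b\phi_c-\gamma^{ac}\phi_c$. As a 3-form this is $\Gamma d_\varepsilon\phi-B\phi$ evaluated on the flat tetrad, so $\mathcal R_\varepsilon:\Lambda^1\to\Lambda^3$.

Suppose $\mathcal R_\varepsilon\phi=f$, and put $\chi=\gamma\cdot\phi$ and $S=\gamma^{bc}p_b\phi_c$. The divergence and trace give $p\cdot f=-S$ and $\gamma\cdot f=2S-3\chi$. Thus

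$$\chi=-\tfrac13(\gamma\cdot f+2p\cdot f). \tag{11}$$

The identity $\gamma^{abc}=\gamma^a\gamma^{bc}-\eta^{ab}\gamma^c+\eta^{ac}\gamma^b$ turns the equation into

$$(1+\gamma\cdot p)\phi_a=f_a+\gamma_a(p\cdot f+\chi)+p_a\chi .$$

Multiplying by $1-\gamma\cdot p$ gives $\varepsilon^2\phi=G_\varepsilon f$, where

$$(G_\varepsilon f)_a=(1-\gamma\cdot p)K\big[f_a+\gamma_a(p\cdot f+\chi)\big]+p_a(1-\gamma\cdot p)K\chi \tag{12}$$

and $\chi$ is given by (11). These operators are square matrices of Fourier multipliers, so also $\mathcal R_\varepsilon G_\varepsilon=\varepsilon^2$.

On a general source, (12) loses a derivative. If $f\in\Lambda^3$, however, then $p\cdot f$ and $\chi$ lie in $H^4_*$. The first term of (12) is then in $H^5_*$, and the second is $d_\varepsilon$ of a function in $H^5_*$. Therefore $G_\varepsilon:\Lambda^3\to\Lambda^1$ is bounded. It is a polynomial in $\varepsilon$ and $w$ with bounded coefficients, so it is smooth in operator norm through $\varepsilon=0$.

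At $\varepsilon=0$, put $\beta_\pm=(1\pm\beta)/2$. Then

$$1-\gamma\cdot p=2\beta_+,\qquad p\cdot f=-if^0,\qquad \beta_-\chi=i\beta_-f^0-\tfrac13\gamma_j\beta_+f_j .$$

The time component of (12) cancels, and the spatial ones are $2K(\delta_{ij}-\frac13\gamma_i\gamma_j)\beta_+f_j$. Hence

$$G_0=2K\Pi, \tag{13}$$

where $\Pi$ is the orthogonal projection onto $\mathbb V$.

**The torsion.** Equation (3) reads

$$\hat dk^a+\varpi^a{}_be^b=\varepsilon\Theta^a,\qquad \Theta^a=\tfrac14\bar\phi\gamma^a\phi\in\Lambda^2 .$$

With the choice $k=h$, the connection would have only the four derivatives of $\Theta$. We need five to place the term $\varpi\phi$ of (5) in $\Lambda^3$. We therefore split

$$\Theta^a=\hat dA^a+Z^a,\qquad A^a=\hat d^*K\Theta^a,\qquad Z^a=K\Theta^a+\hat d^*K\hat d\Theta^a .$$

This is the regular decomposition familiar from Maxwell theory [17]. Both $A$ and $Z$ belong to $H^5_*$. Now set

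$$k^a=h^a{}_b\,dx^b+\varepsilon A^a . \tag{14}$$

The rough part of the torsion cancels, and (3) becomes

$$\varpi^a{}_b\,e^b=-\hat d(h^a{}_bdx^b)+\varepsilon Z^a . \tag{15}$$

The algebraic map $\varpi\mapsto\varpi^a{}_b\,dx^b$ is invertible. For $z$ in any fixed ball of $X$ and small $|\varepsilon|$, a Neumann series solves (15). We obtain $k\in W^5_{3/4}$ and $\varpi\in W^5_{7/4}$, both smooth in $(\varepsilon,z)$.

**The reduced equations.** Put $E_c=-\varepsilon^{-4}\mathcal E_c$ and $F=2\varepsilon^{-4}e^{iwt}\mathcal F$. Write $\hat\varpi=\frac14\varpi^{ab}\gamma_{ab}$ and $B=B_{\rm flat}+\varepsilon^2B_1$. Then

$$-E_c=\Sigma_{abc}\big(\hat d\varpi^{ab}+\varepsilon^2\varpi^a{}_d\varpi^{db}+\tfrac12\bar\phi\gamma^{ab}\phi\big)+{\rm Re}\big(\bar\phi\,\Gamma_c(d_\varepsilon+\varepsilon^3\hat\varpi)\phi\big),$$

$$\tfrac12F-\varepsilon^{-2}\mathcal R_\varepsilon\phi=\Gamma_ak^ad_\varepsilon\phi-B_1\phi+\varepsilon\Gamma\hat\varpi\phi-\tfrac12\varepsilon^2\Gamma_a\Theta^a\phi . \tag{16}$$

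By the product rules above, the right sides are smooth functions of $(\varepsilon,z)$ with values in $W^4_{11/4}$ and $\Lambda^3$ respectively.

Since (3) holds, the variation of $\varepsilon^{-3}\mathcal I$ is $\int E^{ab}\delta k_{ab}+{\rm Re}\,\delta\bar\phi_aF^a$. This follows from (2) for compactly supported variations of $z$, and by density for all variations in $X$. Define

$$\tilde h_{ab}=h_{ab}-\tfrac12\eta_{ab}h^c{}_c,\qquad C_a=\partial^b\tilde h_{ab},\qquad I_\varepsilon(z)=\varepsilon^{-3}\mathcal I+2\int C_aC^a .$$

The gradient of $I_\varepsilon$ is

$$I_\varepsilon'(z)=\Big(E^{(ab)}-4\partial^{(a}C^{b)}+2\eta^{ab}\partial\cdot C,\ \ F+\varepsilon\,b_a\gamma^a\phi\Big). \tag{17}$$

The last term comes from varying $A$ in (14), using $\delta\Theta^a=\frac12{\rm Re}(\delta\bar\phi\gamma^a\phi)$, and moving $\hat d^*K$ onto $E$. The $b_a$ are 2-forms whose components are constant linear combinations of the $\partial_iKE^{bc}$. They lie in $H^5$, so this term also belongs to $\Lambda^3$.

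At $\varepsilon=0$, the gravitational part of $E^{ab}$ is the linearised Einstein expression

$$-2\Delta\tilde h^{ab}+4\partial^{(a}C^{b)}-2\eta^{ab}\partial\cdot C .$$

Introduce the symmetric operator $\mathcal A_\varepsilon z=(-2\Delta\tilde h,\ 2\varepsilon^{-2}\mathcal R_\varepsilon\phi)$, and write

$$I_\varepsilon(z)=\tfrac12\langle\mathcal A_\varepsilon z,z\rangle-V_\varepsilon(z),\qquad \mathcal N_\varepsilon=V_\varepsilon',\qquad \mathcal G_\varepsilon=\mathcal A_\varepsilon^{-1}.$$

The integrand of $V_\varepsilon$ contains no negative power of $\varepsilon$. Each of its terms has two square-integrable factors, and the other factors are bounded. Together with (12), (16) and (17), this shows that $V_\varepsilon$, $\mathcal N_\varepsilon:X\to Y$ and $\mathcal G_\varepsilon:Y\to X$ are smooth through $\varepsilon=0$.

For $\varepsilon>0$, the critical points of $I_\varepsilon$ are the solutions of

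$$z=\mathcal G_\varepsilon\mathcal N_\varepsilon(z). \tag{18}$$

This equation loses no derivatives. It commutes with translations, rotations, parity and phase changes. We may therefore restrict it to the closed subspace $X_s\subset X$ of the chosen class.

### 5.2 The Newtonian limit

The integrand of $V_0$ is linear in $h$, quadratic in $\phi$, and contains no derivatives. To evaluate it for $\mathbb V$-valued $\phi=u$, write the matter Lagrangian in frame components. Since $\mathcal R_0u=0$, the first-order changes of $\det e$ and of the components of $u$ contribute nothing. Only the inverse tetrad multiplying $\partial_t$ remains, and

$$V_0(h,u)=\int i\,h_{0b}\,\bar u_a\gamma^{abc}u_c=\int h_{00}|u|^2 .$$

Here we used $\bar u_i\gamma^{i0j}u_j=-i|u|^2$ and $\bar u_i\gamma^{ijk}u_k=0$.

By (13), the solutions of (18) at $\varepsilon=0$ are $z_u=(U_u\delta_{ab},u)$, where $u$ is $\mathbb V$-valued and

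$$-4\Delta U_u=|u|^2,\qquad u=\mathcal T(u)\equiv2K(U_uu). \tag{19}$$

This is the four-component Schrödinger–Newton system.

Let $\mathcal H\subset H^1(\mathbb R^3,\mathbb V)$ be the subspace of the chosen class, with real inner product $(\cdot,\cdot)$ and norm $\|\cdot\|$. Then $u-\mathcal T(u)$ is the gradient of

$$I_0(u)=\tfrac12\|u\|^2-\tfrac14\mathcal D(u),\qquad \mathcal D(u)=2\int U_u|u|^2 .$$

Let $c$ be the infimum of $I_0$ on the Nehari set $\{u\in\mathcal H\setminus\{0\}:I_0'(u)u=0\}$, and let $\mathcal M$ be the set of minimisers. Equivalently,

$$\frac1{4c}=\sup_{\mathcal H\setminus\{0\}}\frac{\mathcal D(u)}{\|u\|^4}.$$

The Hardy–Littlewood–Sobolev inequality $\mathcal D(u)\lesssim\|u\|^4_{L^{12/5}}$ gives $c>0$. Elements of $\mathcal M$ solve (19).

**Lemma.** *The set $\mathcal M$ is non-empty and compact, and $\{z_u:u\in\mathcal M\}$ is compact in $X$. Every $u\in\mathcal M$ satisfies $\int|u|^2=3c$.*

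*Proof.* By Lieb's theorem [18], the scalar problem without symmetry has a positive radial minimiser $u_*$, unique up to translation and phase. Equality in $|\nabla|u||\le|\nabla u|$ then forces the polarisation to be constant. So in the classes $\frac12,\frac32,\triangle$, the set $\mathcal M$ is the phase orbit of $u_*\xi$, with $\xi=\xi_{1/2},\xi_{3/2},\xi_\triangle$ respectively.

For $m\ge\frac52$ we use concentration-compactness [19]; related vortex solutions appear in [20]. Let $\mathcal H^+$ be defined by $J_3u=mu$ alone. The $\xi_\sigma$ component of $u\in\mathcal H^+$ has winding number $m-\sigma\ge l$. With $f=|u|$ and $\rho$ the distance to the axis,

$$\|u\|^2\ge\int|\nabla f|^2+(1+l^2/\rho^2)f^2 .$$

Steiner symmetrisation $f\mapsto f^*$ along the axis does not increase the right side. By Riesz's inequality it does not decrease $\mathcal D$. Since $f^*e^{il\varphi}\xi_{3/2}\in\mathcal H$, the suprema over $\mathcal H$ and $\mathcal H^+$ agree.

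Take a maximising sequence $u_n\in\mathcal H$ of unit norm. It does not tend to zero in $L^{12/5}$, so Lions' lemma gives unit balls on which $\int|u_n|^2$ is bounded below. Axial symmetry keeps these balls within a bounded distance of the axis. After translations along the axis, a subsequence has a weak limit $u\ne0$ in $\mathcal H^+$.

The Brezis–Lieb identity [19] reads $\mathcal D(u_n)=\mathcal D(u)+\mathcal D(u_n-u)+o(1)$. With $a=\|u\|^2$ it gives $1\le a^2+(1-a)^2$. Thus $a=1$ and the convergence is strong. The translations are bounded because the original $|u_n|$ are even. This proves existence and compactness in $\mathcal H$.

In every class, $U_u\to0$ at infinity uniformly on $\mathcal M$. Elliptic regularity and the comparison principle for $\Delta|u|\ge(1-2U_u)|u|$ then give uniform bounds $|\nabla^ju|\lesssim e^{-3|y|/4}$ for each $j$. Compactness in $X$ follows.

Finally, put $N=\int|u|^2$ and $T=\int|\nabla u|^2$. Stationarity under changes of amplitude and of length scale gives $T+N=\mathcal D$ and $T+3N=\frac52\mathcal D$. Hence $T=N/3$ and $c=(T+N)/4=N/3$. ∎

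### 5.3 Continuation to $w<\mu$

We do not assume that the elements of $\mathcal M$ are isolated or non-degenerate. We use a variational finite-dimensional reduction (cf. [21]) around the whole set.

The derivative $\mathcal T'(u)$ is compact on $\mathcal H$, by Rellich's theorem and the decay of $u$ and $U_u$. It depends continuously on $u$. We can therefore choose a finite-dimensional real subspace $\mathcal H_0\subset\mathcal H\cap C_c^\infty$, with orthogonal projection $P$, such that

$$\|(1-P)\mathcal T'(u)\|\le\tfrac12 \tag{20}$$

on the closed convex hull of $\mathcal M$, which is compact.

For $\alpha\in\mathcal H_0$ put $f_\alpha=(0,(1-\Delta)\alpha)\in Y$. Define $Pz\in\mathcal H_0$ by $(Pz,\alpha)=\langle f_\alpha,z\rangle$, so that $Pz_u=Pu$. Given $v\in\mathcal H_0$, we solve

$$z-\mathcal G_\varepsilon\big(\mathcal N_\varepsilon(z)+f_\alpha\big)=0,\qquad Pz=v \tag{21}$$

for $(z,\alpha)\in X_s\times\mathcal H_0$. At $\varepsilon=0$ this says $z=z_u$, $u-\mathcal T(u)=\alpha$ and $Pu=v$.

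Linearise the left sides at $\varepsilon=0$, $z=z_u$, $\alpha=0$, with $u\in\mathcal M$. The metric component of $\mathcal G_0\mathcal N_0'(z_u)\dot z$ depends only on $\dot\phi$. Its matter component is $K\Pi$ applied to products $\dot h\,u$ and $U_u\dot\phi$. These products define compact maps into $H^3_*$, and $K:H^3_*\to H^5_*\subset\Lambda^1$. So $1-\mathcal G_0\mathcal N_0'(z_u)$ is an invertible triangular operator plus a compact one. The linearisation of (21) is therefore Fredholm of index zero.

An element of its kernel obeys $\dot u=(1-P)\mathcal T'(u)\dot u$, and so vanishes by (20). The linearisation is thus invertible. The bound (20) also shows that $P$ is injective on $\mathcal M$.

A local diffeomorphism that is injective on a compact set is injective near that set. The inverse function theorem therefore gives smooth solutions $z(\varepsilon,v)$, $\alpha(\varepsilon,v)$ of (21), for small $|\varepsilon|$ and $v$ near $P\mathcal M$. Define

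$$i_\varepsilon(v)=\tfrac12\langle\mathcal N_\varepsilon(z)+f_\alpha,z\rangle-V_\varepsilon(z).$$

This function is smooth in $(\varepsilon,v)$. It equals $I_\varepsilon(z)$ for $\varepsilon>0$, and $I_0(u)$ for $\varepsilon=0$. Since $I_\varepsilon'(z)=f_\alpha$,

$$i_\varepsilon'(v)\dot v=(\alpha,\dot v),$$

and this extends to $\varepsilon=0$ by continuity. Any critical point of $i_\varepsilon$ thus has $\alpha=0$ and solves (18).

Put $n_\varepsilon(v)=i'_\varepsilon(v)v$. Let $v=Pu$ with $u\in\mathcal M$, so that $n_0(v)=0$. Differentiate (21) at $\varepsilon=0$ in the direction $v$. This gives $I_0''(u)\dot u=\dot\alpha\in\mathcal H_0$ and $u-\dot u\perp\mathcal H_0$. By (20), $I_0''(u)$ is non-negative on $\mathcal H_0^\perp$. Hence

$$n_0'(v)v=I_0''(u)[\dot u,\dot u]\le I_0''(u)[u,u]=-2\|u\|^2<0 .$$

Choose a compact neighbourhood $\mathcal O$ of $P\mathcal M$ on which $n_\varepsilon'(v)v<0$ for all small $\varepsilon$.

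If $v\in\mathcal O$ and $n_0(v)=0$, the corresponding $u$ is non-zero and satisfies $I_0'(u)u=(\alpha,v)=0$. It lies in the Nehari set. Therefore $i_0(v)\ge c$, with equality only on $P\mathcal M$.

For small $\varepsilon$, the compact set $\{v\in\mathcal O:n_\varepsilon(v)=0\}$ contains a point $t_\varepsilon Pu$, with $u\in\mathcal M$ fixed and $t_\varepsilon\to1$. Let $v_\varepsilon$ minimise $i_\varepsilon$ on this set. Any limit point of $v_\varepsilon$ as $\varepsilon\to0$ has $n_0=0$ and $i_0\le c$, so it lies in $P\mathcal M$.

Thus $v_\varepsilon$ is interior to $\mathcal O$ for small $\varepsilon$, and $i_\varepsilon'(v_\varepsilon)=\nu\,n_\varepsilon'(v_\varepsilon)$ for some multiplier $\nu$. Evaluating on $v_\varepsilon$ gives $\nu=0$. We have obtained solutions $z_\varepsilon$ of (18) with

$${\rm dist}_X\big(z_\varepsilon,\{z_u:u\in\mathcal M\}\big)\to0,\qquad I_\varepsilon(z_\varepsilon)\to c . \tag{22}$$

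### 5.4 Regularity, the remaining equations and the far field

**Smoothness.** Consider $\Xi(z)=z-\mathcal G_\varepsilon\mathcal N_\varepsilon(z)$ on all of $X$. The Fredholm property above did not use symmetry and is stable under small perturbations. So $\Xi'(z_\varepsilon)$ is Fredholm.

Choose finitely many test functions whose pairings with $z$, denoted $\mathbf t(z)$, separate its kernel. The map $(\Xi,\mathbf t)$ has an injective Fredholm derivative, and hence a smooth local left inverse. The translates $z_\varepsilon(\cdot+a)$ are continuous in $a$ and satisfy $\Xi=0$. Their pairings $\mathbf t$ are smooth in $a$. The translates are therefore smooth in $a$ as elements of $X$, which shows that $z_\varepsilon$ is $C^\infty$.

**The full field equations.** By (17),

$$E^{(ab)}=4\partial^{(a}C^{b)}-2\eta^{ab}\partial\cdot C,\qquad \|F\|_2\lesssim\varepsilon\|E\|_2 . \tag{23}$$

Here $\|\cdot\|_2$ is the Euclidean $L^2$ norm of the components. All implicit constants in this step are independent of $\varepsilon$.

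The functional $\mathcal I$ is invariant under compactly supported diffeomorphisms $\varepsilon\zeta^a(y)\,\partial/\partial x^a$ and Lorentz transformations $\varepsilon^2\lambda_{ab}(y)$. These act by

$$\delta k_{ab}=\partial_b\zeta_a+\lambda_{ab}+\varepsilon^2\big(\zeta^i\partial_ik_{ab}+k_{ac}\partial_b\zeta^c+\lambda_a{}^ck_{cb}\big),$$

$$\delta\phi_a=-i\varepsilon w\zeta^0\phi_a+\varepsilon^2\big(\zeta^i\partial_i\phi_a+\phi_c\partial_a\zeta^c+\tfrac14\lambda^{bc}\gamma_{bc}\phi_a\big).$$

For such variations, $\int E^{ab}\delta k_{ab}+{\rm Re}\,\delta\bar\phi_aF^a=0$. The fields $k,\phi$ are uniformly bounded in $L^\infty$, and $\nabla k,\phi,\nabla\phi$ in $L^3$. Using (23) and $\|\zeta\|_6\lesssim\|\nabla\zeta\|_2$, we obtain

$$\Big|\int E^{ab}(\partial_b\zeta_a+\lambda_{ab})\Big|\lesssim\varepsilon^2\|E\|_2\big(\|\nabla\zeta\|_2+\|\lambda\|_2\big).$$

By density this holds for $\zeta\in H^1$ and $\lambda\in L^2$.

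First take $\zeta=0$ and $\lambda_{ab}=E^{[ab]}$ componentwise. This gives $\|E^{[ab]}\|_2\lesssim\varepsilon^2\|E\|_2$. Next take $\lambda=0$ and $\zeta_a=C^a$ componentwise. By (23) and integration by parts,

$$\int E^{(ab)}\partial_b\zeta_a=2\|\nabla C\|_2^2 ,$$

so $\|\nabla C\|_2\lesssim\varepsilon^2\|E\|_2$. Using (23) again gives $\|E\|_2\lesssim\varepsilon^2\|E\|_2$. For small $\varepsilon$ we conclude that $E=0$, $F=0$ and $C=0$. All of (3)–(5) hold.

**The far field.** The fields $\phi$, $A$ and $Z$ decay exponentially. Up to exponentially decaying terms, the metric part of (18) has the form

$$\Delta h=a(h)\nabla^2h+b(h)\nabla h\nabla h,$$

with smooth coefficients and $a(0)=0$. Its right side is $O_2(|y|^{-7/2})$. Expanding the Newton potential gives

$$\tilde h_{ab}=c_{ab}/|y|+O_3(|y|^{-3/2}).$$

The condition $C=0$ forces $c_{ia}=0$. The leading term of $h_{ab}$ is thus a multiple of $\delta_{ab}/|y|$.

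The gauge-fixed vacuum expression is covariant under $t\to-t$. Each term of its $0i$ component therefore contains a factor $h_{0j}$ or a derivative of it. Hence $\Delta h_{0i}=O_1(|y|^{-9/2})$, and

$$h_{0i}=d_{ij}y^j/|y|^3+O_2(|y|^{-5/2}).$$

Since $\partial_ih_{0i}=0$, the symmetric trace-free part of $d_{ij}$ vanishes. The flux through every sphere is zero, so the trace vanishes too. This proves (7), and the solutions are stars.

### 5.5 Basic properties

**Mass and charge.** On $\mathbb V$, the flat charge density in (6) is $|u|^2$. The Lemma and (22) give $16\pi Q=3c\,\varepsilon+o(\varepsilon)$. Since $C=0$, equations (10) and (22) give $16\pi(M-wQ)=c\,\varepsilon^3+o(\varepsilon^3)$. Therefore

$$\frac MQ=w+\frac{\varepsilon^2}3+o(\varepsilon^2)=1-\frac{\varepsilon^2}6+o(\varepsilon^2).$$

The bound on $g-\eta$ follows from the boundedness of $k$. This proves (b).

The stars thus have positive binding energy, and no horizon or ergoregion. Their limiting density $|u|^2$ is spherical in the classes $\frac12,\frac32,\triangle$. It vanishes on the axis for $m\ge\frac52$.

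**Smooth families.** In the classes $\frac12,\frac32,\triangle$, let $u=u_*\xi$. For real scalar perturbations of $u_*$, the kernel of the linearised equation (19) is spanned by the $\partial_ju_*$ [22]. Parity excludes these modes.

On perturbations pointwise real-orthogonal to $\xi$, the linearised operator is $1-\Delta-2U_u$. Its scalar kernel is spanned by the positive function $u_*$. Within the chosen class, the whole kernel is therefore $\mathbb R\,iu$.

Now use (21) with $\mathcal H_0=\mathbb R\,iu$ and $v=0$. Its linearisation is invertible, so there is a smooth curve $(z,\alpha)(\varepsilon)$ starting at $(z_u,0)$. Write $\alpha=s\,iu$. Phase invariance of $I_\varepsilon$ gives

$$0=\langle f_\alpha,(0,i\phi)\rangle=s\big(\|u\|^2+O(\varepsilon)\big).$$

Thus $\alpha=0$. The curve solves (18) and obeys (22), so Section 5.4 applies to it.

Along the curve, variations of the fields change $\mathcal I$ only by a surface term. It vanishes because $\delta e=O(r^{-3/4})$ and $\omega=O(r^{-2})$. The explicit dependence on $w$ gives $d\mathcal I=-16\pi Q\,dw$. With (10) this yields $dM=w\,dQ$, which proves (c) and completes the proof of the Theorem. ∎

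**The single-particle condition.** In physical units the charge is $Q/(G\mu^2)$. Along the three smooth families, $dQ/d\varepsilon>0$ near $\varepsilon=0$. For every sufficiently small $G\mu^2$, each family therefore contains exactly one star of unit particle number in this range, as the fermionic interpretation in [1] requires.

## 6. Further remarks

The pattern found in [1] for spins up to one extends to spin 3/2. Stars emerge from Minkowski space at $w=\mu$ for every allowed $m$, are gravitationally bound, and obey $J=mQ$. The triangular family shows that this relation is a consequence of axial symmetry, and not of having a single field. The spherical Dirac stars of [3] use two fields to cancel their spin, whereas one spin-3/2 field can cancel its own.

The first-order coupling is essential to the proof. If the connection is required to be torsion-free, the action differs from (1) by a quartic term. The resulting cubic source is not a wedge product, and its divergence involves derivatives of $\psi$ other than $d\psi$. It need not lie in $\Lambda^3$, so the derivative loss in (12) returns. We have not settled the conjecture of [1] for that coupling, or for spins above 3/2.

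The theorem covers frequencies close to $\mu$, in a range that depends on the class. It says nothing about a maximal mass or the spirals seen for lower spins. We have also not addressed stability, or the causality of time-dependent perturbations [11]. The weak-field solutions constructed here provide starting points for a numerical study of these questions.
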